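\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\renewcommand{\labelenumi}{\roman{enumi})}

\title{\bf The optimal growth rate in Liouville-type theorems for the vorticity of steady Navier--Stokes flows in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
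We show that an entire solution of the stationary Navier--Stokes equations in $2D$ is irrotational if its head pressure is $O(|z|^{2/3})$, whatever the growth of the velocity. We also construct a rotational entire solution which shows that the exponent $2/3$ is optimal. The same example shows that the exponent $1/3$ of Bildhauer, Fuchs and Zhang is optimal when their growth condition on the velocity is imposed on a superlevel set of the vorticity.
\end{abstract}

\section{Introduction}

Let $u:\R^2\to\R^2$ and $\pi:\R^2\to\R$ be smooth functions of $z=(x,y)$ which solve the stationary Navier--Stokes system
\begin{equation}\label{ns}
-\Delta u+u\cdot\nabla u+\nabla\pi=0,\qquad \div u=0\qquad\text{on }\R^2 .
\end{equation}
The vorticity and the head pressure (or Bernoulli function) of the flow are
\[
\omega:=\partial_xu_2-\partial_yu_1,\qquad \Phi:=\pi+\tfrac12|u|^2 .
\]
If $\omega\equiv0$, then $u_1-iu_2$ is an entire holomorphic function and $\Phi$ is constant. Every entire function arises in this way. The nonlinear content of a Liouville theorem for \eqref{ns} is therefore the vanishing of $\omega$, and we ask how slowly a solution with $\omega\not\equiv0$ can grow.

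Gilbarg and Weinberger \cite{gw} proved that $u$ is constant if $\nabla u\in L^2(\R^2)$; for $\nabla u\in L^q(\R^2)$ see \cite{wa}, \cite{ktw}. Bounded solutions are constant by the work of Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{knss}. Fuchs and Zhong \cite{fz} weakened boundedness to
\begin{equation}\label{growth}
|u(z)|\le C(1+|z|)^\alpha
\end{equation}
with $\alpha<1/7$. Bildhauer, Fuchs and Zhang \cite[Theorem 1.5]{bfz} reached $\alpha<1/3$ and asked for the optimal exponent \cite[Remark 1.4]{bfz}. To our knowledge this range has not been enlarged since, compare the recent account in \cite{sz}. The familiar rotational solutions, such as the Couette flow, have $|u|\sim|z|$ and $\Phi\sim|z|^2$ or grow faster, and it has been suggested that nothing nontrivial occurs below linear growth \cite{wa}. Thus it was unclear whether the number $1/3$ belongs to the equations or only to the method of proof.

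We determine the critical rate in two forms of the problem, and in both it corresponds to $\alpha=1/3$. In the first form, growth is measured by
\[
H(R):=\osc_{B_R(0)}\Phi .
\]

\begin{theorem}\label{t1}
Let $(u,\pi)$ solve \eqref{ns} and suppose that one of the following conditions holds:
\begin{enumerate}
\item $\displaystyle\liminf_{R\to\infty}R^{-2/3}H(R)<\infty$;
\item $H(R)=o\big(R^{2/3}(\log\log R)^{1/3}\big)$ as $R\to\infty$.
\end{enumerate}
Then $\omega\equiv0$.
\end{theorem}

No hypothesis on $u$ is made here. Since an irrotational solution is harmonic, we obtain

\begin{cor}\label{c1}
If $u=o(|z|)$ and $\Phi=O(|z|^{2/3})$, then $u$ is constant. In particular this holds if $u=O(|z|^{1/3})$ and $\pi=O(|z|^{2/3})$.
\end{cor}

In the second form, \eqref{growth} is required only where the vorticity exceeds some level. The proof in \cite{bfz} localizes to this situation without a new idea and gives

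\begin{theorem}\label{t2}
Let $(u,\pi)$ solve \eqref{ns}, let $t\ge0$, and let $G\neq\emptyset$ be a connected component of $\{|\omega|>t\}$. Then \eqref{growth} cannot hold on $G$ with an exponent $\alpha<1/3$.
\end{theorem}

Our main result says that neither exponent can be improved.

\begin{theorem}\label{t3}
There exist a smooth solution of \eqref{ns} on $\R^2$ and numbers $t\in(0,1)$, $C<\infty$ with the following properties.
\begin{enumerate}
\item $0<\omega<1$ on $\R^2$ and $\sup\omega=1$.
\item $|\Phi(z)|\le C\,(|z|\log\log|z|)^{2/3}$ for all sufficiently large $|z|$.
\item $|u(z)|\le C\,(|z|\log\log|z|)^{1/3}$ for all sufficiently large $|z|$ with $\omega(z)>t$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{c2}
The condition $\Phi=O(|z|^\beta)$ forces all entire solutions to be irrotational if and only if $\beta\le2/3$. Theorem \ref{t2} fails for every $\alpha>1/3$.
\end{cor}

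\begin{remark}
By Theorem \ref{t1}, ii), the iterated logarithm cannot be removed from Theorem \ref{t3}, ii). Only its exponent, which lies between $1/3$ and $2/3$, is left undetermined.
\end{remark}

\begin{remark}
We do not settle the question of \cite{bfz} in its literal form, where \eqref{growth} is assumed on the whole plane with $1/3\le\alpha<1$: the velocity of our example grows very fast in $\{\omega\le t\}$. The example does show that an extension to any $\alpha>1/3$ must use more than the growth of $\Phi$ and the growth of $u$ on one superlevel set of $|\omega|$.
\end{remark}

The example is based on the following picture. Vorticity enters from $x=+\infty$ through a tube of width $\delta(x)$ with speed of order $\delta(x)$. The stream function varies by $\delta^2$ across the tube, whereas diffusion over a distance $x$ mixes its values over a range $(\delta x)^{1/2}$. The tube narrows downstream and sheds its outer layers, so its core stays undiluted if $\delta^3$ is somewhat larger than $x$. The precise rate is that of the law of the iterated logarithm, as in Petrowsky's criterion for the heat equation \cite{pe}. Outside the tube we place a dense row of thin jets which bring almost irrotational fluid from infinity. Runge's method of moving poles \cite{ru} turns this configuration into an entire flow. It leaves narrow corridors in which nothing is known about $u$, and there we estimate $\Phi$ by arguments which do not see the drift.

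The use of the equation for $\Phi$ goes back to \cite{gw}, see also \cite{am}. Conditions on the head pressure occur in Liouville theorems for flows of finite energy in $3D$, see e.g.~\cite{ktw2}. For the Liouville property of linear equations with a prescribed solenoidal drift we refer to \cite{sssz}. In our situation the solution of the linear equation must also be the curl of the drift.

In Section \ref{s2} we estimate $\omega$ on disks in terms of $\Phi$ alone. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s3}. Section \ref{s4} provides the stream functions for the example, and Section \ref{s5} contains the proof of Theorem \ref{t3}. Two linear lemmas are proved in the appendix. The maximum principle, Harnack's inequality and the usual $W^{2,q}$- and H\"older estimates for $\Delta-b\cdot\nabla$ with bounded $b$ are used as in \cite{gt}.

\section{Estimates for the vorticity on disks}\label{s2}

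We write $\nabla^\perp=(-\partial_y,\partial_x)$ and $u=\nabla^\perp\psi$, so that $\Delta\psi=\omega$, and we put $\LL:=\Delta-u\cdot\nabla$. The letter $c$ denotes absolute constants. Since $\Delta u=\nabla^\perp\omega$ and $u\cdot\nabla u=\frac12\nabla|u|^2-\omega\nabla\psi$, the momentum equation is equivalent to
\begin{equation}\label{grad}
\nabla\Phi=\nabla^\perp\omega+\omega\nabla\psi .
\end{equation}
Taking the curl, the divergence and the modulus we get
\begin{equation}\label{id}
\LL\omega=0,\qquad \LL\Phi=\omega^2,\qquad |\omega||u|\le|\nabla\Phi|+|\nabla\omega| .
\end{equation}
The last relation allows us to eliminate the drift wherever $\omega$ is not small.

\begin{lemma}\label{l1}
Let $M,H>0$ and suppose that a solution of \eqref{ns} satisfies $|\omega|\le M$ and $\osc\Phi\le H$ on $\overline{B_R(z_0)}$. If $k\ge1$ and
\begin{equation}\label{kcond}
\frac{500\,H^3}{M^4R^2}\le k\le\frac{M^2R^2}{500\,H},
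\end{equation}
then $|\omega(z_0)|\le(1-\frac14e^{-k})M$.
\end{lemma}

\pf{Lemma \ref{l1}}
We only use \eqref{id}, which does not change if $\omega$ is replaced by $-\omega$. So let $z_0=0$ and $\omega(0)>M/2$. Put $v:=1-\omega/M\ge0$, $\eps:=\frac12e^{-2k}$ and
\[
F:=\log(v+\eps)-\frac kH\,\Phi+\frac{2k|z|^2}{R^2}.
\]
Let $z_*$ minimize $F$ on the compact set $\overline{B_R(0)}\cap\{v\le1/2\}$, which contains $0$.

Suppose that $|z_*|<R$ and $v(z_*)<1/2$. Then $\nabla F=0$ and $\LL F\ge0$ at $z_*$. At this point set
\[
a:=\frac{|\nabla v|}{v+\eps},\qquad b:=\frac{4k}R,\qquad\tau:=\frac H{kM}.
\]
We have $|\nabla v|\le a$, and $\nabla F=0$ gives $|\nabla\Phi|\le M\tau(a+b)$. As $\omega\ge M/2$, \eqref{id} yields $|u|\le2\tau(a+b)+2a$, hence
\[
b|u|\le a^2+b^2(1+\tau)^2+2b^2\tau\le a^2+3b^2(1+\tau^2).
\]
Consequently
\[
0\le\LL F\le-a^2-\frac{kM^2}{4H}+\frac{8k}{R^2}+b|u|
\le-\frac{kM^2}{4H}+\frac{56k^2}{R^2}+\frac{48H^2}{M^2R^2}.
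\]
By \eqref{kcond} the right-hand side is at most $(-\frac14+\frac{104}{500})kM^2/H<0$, a contradiction.

Thus $|z_*|=R$ or $v(z_*)=1/2$. In both cases $F(z_*)\ge\log\frac12-k\Phi(z_*)/H$. From $F(0)\ge F(z_*)$ we infer $v(0)+\eps\ge\frac12e^{-k}$, and so $v(0)\ge\frac14e^{-k}$. \eop

\begin{lemma}\label{l2}
For every solution of \eqref{ns} and every $R>0$,
\begin{equation}\label{local}
\sup_{B_{R/2}(0)}|\omega|\le c\,\Big[H(R)^{3/4}R^{-1/2}+H(R)^{1/2}R^{-1}\Big].
\end{equation}
\end{lemma}

\pf{Lemma \ref{l2}}
Let $H=H(R)$. If $H=0$, then $\omega^2=\LL\Phi=0$ on $B_R(0)$. Otherwise put
\[
m(s):=\sup_{B_s(0)}|\omega|,\qquad Q(\rho):=23\big[H^{3/4}\rho^{-1/2}+H^{1/2}\rho^{-1}\big],\qquad\theta:=1-\frac1{4e}.
\]
For $0<s<s'\le R$ we apply Lemma \ref{l1} with $k=1$ and $M=m(s')+Q(s'-s)$ on the disks of radius $s'-s$ centred in $B_s(0)$. This gives $m(s)\le\theta m(s')+Q(s'-s)$. Fix $\lambda\in(\theta,1)$ and let $s_i=R-\lambda^iR/2$. Then $m(s_i)\le\theta m(s_{i+1})+c\lambda^{-i}Q(R)$, and iteration proves \eqref{local}. \eop

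\section{Proof of Theorem \ref{t1} and of Theorem \ref{t2}}\label{s3}

\pf{Theorem \ref{t1}}
Assume that $\omega\not\equiv0$.

\step{Ad i).} Let $H(R_i)\le AR_i^{2/3}$ with $A>0$ and $R_i\to\infty$. By Lemma \ref{l2} the number $M:=\sup_{\R^2}|\omega|$ is finite. Put $k:=1+2000A^3M^{-4}$. For given $z_0$ and large $i$, Lemma \ref{l1} applies on $B_{R_i/2}(z_0)$ with $H=AR_i^{2/3}$. Hence $|\omega(z_0)|\le(1-\frac14e^{-k})M$ for every $z_0$, contrary to the definition of $M$.

\step{Ad ii).} Let $m(R)=\sup_{B_R(0)}|\omega|$, which has a positive lower bound for large $R$. We use Lemma \ref{l1} on the disks of radius $R$ centred in $B_R(0)$, with $M=m(2R)$, $H=H(2R)$ and $k=\frac12\log\log R$. Our hypothesis gives \eqref{kcond} for large $R$, so
\[
m(R)\le\Big(1-\frac1{4\sqrt{\log R}}\Big)\,m(2R).
\]
Taking $R=2^i$ and multiplying these inequalities we find $\liminf_i i^{-1/2}\log m(2^i)>0$. But Lemma \ref{l2} gives $m(2^i)=O((\log i)^{1/4})$, a contradiction. \eop

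\pf{Theorem \ref{t2}}
We follow \cite[Section 5]{bfz}. After a reflection we may assume $\omega>t$ on $G$. Suppose that \eqref{growth} holds on $G$, w.l.o.g.~with $0\le\alpha<1/3$. The function $v:=(\omega-t)\mathbf 1_G$ is locally Lipschitz. For $R\ge1$ take $\eta\in C_0^\infty(B_{2R}(0))$ with $0\le\eta\le1$, $\eta=1$ on $B_R(0)$ and $|\nabla\eta|\le c/R$. For an integer $q\ge3$ let
\[
I:=\int(v\eta)^{2q}\D z,\qquad J:=\int v^{2q-4}|\nabla v|^2\eta^{2q}\D z .
\]
Below, $C$ is independent of $R$. Testing $\LL\omega=0$ with $v^{2q-3}\eta^{2q}$ and using $\div u=0$ we get
\[
J\le CR^{\alpha-1}\int(v\eta)^{2q-2}\D z\le CR^{\alpha-1+\frac2q}I^{1-\frac1q}.
\]
Since $v\le\omega=\partial_xu_2-\partial_yu_1$ on $G$, an integration by parts gives
\[
I\le\int\omega\,v^{2q-1}\eta^{2q}\D z\le CR^\alpha I^{\frac12}J^{\frac12}+CR^{\alpha-1+\frac1q}I^{1-\frac1{2q}} .
\]
Therefore $I^{1/(2q)}\le CR^{(3\alpha-1)/2+1/q}$. For large $q$ this tends to $0$ as $R\to\infty$. So $v\equiv0$, which contradicts $G\ne\emptyset$. \eop

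\section{A family of stream functions}\label{s4}

In this section we assign to every function $0\le w\le1$ an entire solution of $\Delta\psi=w$ whose flow has a prescribed shape, independent of $w$, on a large part of the plane.

There are two parameters. The number $\Lambda\ge1$ will be fixed in Section \ref{s5} as an absolute constant, and $R_0$ is always taken sufficiently large in terms of $\Lambda$. Constants $c,c_0,c_1$ depend on neither of them. Put
\[
r=r(x):=(R_0^2+x^2)^{1/2},\qquad\delta=\delta(x):=(r\log\log r)^{1/3}.
\]
Then $\delta$ increases with $|x|$, $\delta\ge r^{1/3}$, and
\begin{equation}\label{delta}
|\delta'|\le\frac\delta r,\qquad|\delta''|\le\frac{c\,\delta}{r^2}\quad\text{on }\R,\qquad\qquad\delta'\ge\frac\delta{5r}\quad\text{for }x\ge R_0 .
\end{equation}
Both $1/\delta$ and $\delta/r$ tend to $0$ uniformly as $R_0\to\infty$. The \emph{tube} and its \emph{core} are
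\[
T:=\{|y|<\delta-1/\delta\},\qquad T_0:=\{|y|\le\delta/2\}.
\]

For $j\in\mathbb Z$ define $x_j$ by $\int_0^{x_j}\delta\D x=4j$, and let $m_j:=(x_j+x_{j+1})/2$ and $\ell_j:=(x_{j+1}-x_j)/4$. For $|x-m_j|\le20\ell_j$ we have
\begin{equation}\label{flat}
|\ell_j\delta(x)-1|\le\frac1{100},\qquad|\delta(x)-\delta(m_j)|\le\frac{\ell_j}{100},\qquad\Big|\frac{\ell_{j\pm1}}{\ell_j}-1\Big|\le\frac1{100}.
\end{equation}
We cut the plane along vertical \emph{slits}:
\[
\Gamma_j^\pm:=\{x=x_j,\ \pm y\ge\delta(x_j)\},\qquad\Omega:=\R^2\setminus\bigcup_{j,\pm}\Gamma_j^\pm .
\]
The \emph{chart} $(j,\pm)$ on the half-plane $\pm y>0$ consists of the coordinates $(\xi,\eta)$ and the rescaled drift $b$ given by
\[
\xi=\frac{x-m_j}{\ell_j},\qquad\eta=\frac{|y|-\delta(m_j)}{\ell_j},\qquad b=\ell_j\,(u_1,\pm u_2).
\]
In a chart, $\ell_j^2\LL$ becomes $\Delta-b\cdot\nabla$, and $\div b=0$. The two nearest slits lie on $\xi=\pm2$, and all slits with $|\xi|\le20$ begin at a height $|\eta|\le1/100$. Hence the \emph{columns} $P_j^\pm:=\{|\xi|<2,\ \eta>1\}$ are disjoint subsets of $\Omega$ whose vertical sides lie on slits. Finally let
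\[
Y:=\{|\xi|<\tfrac32,\ \eta>-3\}\cup\{|\xi|<10,\ -3<\eta<-\tfrac12\}.
\]

\begin{lemma}\label{l3}
There is an affine map $w\mapsto\psi[w]$, defined for measurable $w:\R^2\to[0,1]$, such that $\psi=\psi[w]$ and $u=\nabla^\perp\psi$ have the following properties, with an absolute constant $c_0\ge1$.
\begin{enumerate}
\item $\Delta\psi=w$ on $\R^2$. For all $R,q<\infty$ the functions $\psi[w]$ are bounded in $W^{2,q}(B_R(0))$ uniformly in $w$.
\item On $T_0$ we have $|\psi-\Lambda\delta y|\le c_0\delta^2$ and $|u+(\Lambda\delta,0)|\le c_0\delta$.
\item For $|y|\le\delta-1/(2\delta)$ we have $|u|\le c_0\Lambda\delta$.
\item In every chart we have $|b-e^\eta(\sin\xi,-\cos\xi)|\le c_0\Lambda$ on $Y$.
\end{enumerate}
\end{lemma}

\pf{Lemma \ref{l3}}
We use the following consequence of the maximum principle twice. If a domain has a Green function, and if $Z\ge0$ is continuous with $-\Delta Z\ge|f|$ there, then the Green potential of $-f$ converges, solves $\Delta\varphi=f$, and satisfies $|\varphi|\le Z$. It depends linearly on $f$.

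\step{Step 1: the tube.} On $\{|y|<4\delta\}$ we have $\Delta(16\delta^2-y^2)\le-1$ and $|\Lambda\delta''y|\le1$. So we obtain a function $\psi_1$ on this set with
\[
\Delta(\Lambda\delta y+\psi_1)=w,\qquad|\psi_1|\le32\delta^2 .
\]
Interior estimates on disks of radius $\delta/2$ give $|\nabla\psi_1|\le c\delta$ for $|y|\le3\delta$.

\step{Step 2: the columns.} Fix $\chi\in C_0^\infty(-3,3)$ with $\chi=1$ on $[-2,2]$, and a smooth function $\chi_1$ with $\chi_1=0$ on $(-\infty,5]$ and $\chi_1=1$ on $[6,\infty)$. Define $h\in C^\infty(\Omega)$ by $h=\mp\chi_1(\eta)e^\eta\sin\xi$ on $P_j^\pm$ and $h=0$ elsewhere. For $\eta\ge6$ the function $h$ is harmonic and its rescaled drift is $e^\eta(\sin\xi,-\cos\xi)$. On $\Omega$ put
\[
\psi_0:=\chi(y/\delta)\,(\Lambda\delta y+\psi_1)+h,\qquad f:=w-\Delta\psi_0 .
\]
The first summand of $\psi_0$ has gradient at most $c\Lambda\delta$ and Laplacian at most $c\Lambda$ in modulus, and its Laplacian equals $w$ for $|y|<2\delta$. Since $\Lambda\le\ell_j^{-2}$, we see that $|f|\le c\,\ell_j^{-2}$ on $P_j^\pm\cap\{\eta\ge5\}$, and that $f=0$ on the rest of $\Omega$.

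In a column consider
\[
Z_1:=2-\tfrac12\xi^2+8e^{-(\eta-1)/2}\cos(\xi/2)>0 .
\]
It satisfies $-\Delta_zZ_1=\ell_j^{-2}$. Moreover $Z_1\ge8\cos1>4$ for $\eta=1$, and $Z_1<4$ for $\eta\ge5$. Let $Z:=\min\{4,Z_1\}$ in the columns and $Z:=4$ on the rest of $\Omega$. Then $Z$ is superharmonic on $\Omega$ and $-c\Delta Z\ge|f|$. So we obtain $\psi_2$ with
\[
\Delta(\psi_0+\psi_2)=w\quad\text{on }\Omega,\qquad|\psi_2|\le c .
\]

\step{Step 3: removal of the slits.} Let $\rho_j:=\ell_j/8$. Choose $\beta\in C^\infty(\R^2)$ which vanishes near the slits and equals $1$ outside the $\rho_j/8$-neighbourhoods of the $\Gamma_j^\pm$. These neighbourhoods are disjoint, and
\[
w-\Delta\big(\beta(\psi_0+\psi_2)\big)=\sum_{j,\pm}g_j^\pm ,
\]
where $g_j^\pm$ vanishes at distance greater than $\rho_j/8$ from $\Gamma_j^\pm$. By interior gradient estimates, $g_j^\pm$ is locally bounded uniformly in $w$. Lemma \ref{a1} gives functions $\varphi_j^\pm$ on $\R^2$, affine in $w$ and locally bounded uniformly in $w$, with
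\[
\Delta\varphi_j^\pm=g_j^\pm,\qquad|\varphi_j^\pm|\le2^{-|j|}\quad\text{where }\dist(\cdot,\Gamma_j^\pm)\ge\rho_j .
\]
A bounded set meets the $\rho_j$-neighbourhoods of only finitely many slits. Hence
\[
\psi[w]:=\beta(\psi_0+\psi_2)+\sum_{j,\pm}\varphi_j^\pm
\]
converges locally uniformly, is affine in $w$, is locally bounded uniformly in $w$, and solves $\Delta\psi=w$. This proves i).

Outside the $\rho_j$-neighbourhoods of the slits we have $|\psi-\psi_0|\le c$ and $|\Delta(\psi-\psi_0)|=|f|\le c\delta^2$. If a point has distance at least $1/(4\delta)$ from the slits, the disk of radius $1/(10\delta)$ around it avoids these neighbourhoods, so that $|\nabla(\psi-\psi_0)|\le c\delta$ at this point. By \eqref{flat} this applies to all points in ii), iii) and iv). These assertions now follow from the formula for $\psi_0$, Step 1 and $\Lambda|\delta'|\le1$. \eop

\section{Proof of Theorem \ref{t3}}\label{s5}

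We first solve the equations on the squares $Q_n:=(-n,n)^2$, $n$ large. Fix a Lipschitz function $\gamma_n:\partial Q_n\to[0,1]$ which equals $1$ on $T_0\cap\{x=n\}$ and vanishes on the other three sides. Let
\[
X:=\{w\in C(\overline{Q_n}):0\le w\le1\}.
\]
Given $w\in X$, extend it by zero, put $u=\nabla^\perp\psi[w]$, and let $\mathcal Tw$ be the solution of
\[
\LL\omega=0\quad\text{in }Q_n,\qquad\omega=\gamma_n\quad\text{on }\partial Q_n .
\]
By the maximum principle $\mathcal Tw\in X$. The map $w\mapsto u\in C(\overline{Q_n},\R^2)$ is affine and bounded on $X$, hence continuous. The functions $\mathcal Tw$ are therefore bounded in $W^{1,2}(Q_n)$ and in a H\"older space on $\overline{Q_n}$. Together with uniqueness for the linear problem this shows that $\mathcal T$ is compact and continuous. Schauder's theorem gives a fixed point $\omega=\omega_n$, and we put $\psi=\psi_n:=\psi[\omega_n]$.

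Then $\Delta\psi=\omega$ and $\LL\omega=0$ in $Q_n$. Both functions are smooth in $Q_n$ and of class $C^1$ up to the open horizontal sides. The right-hand side of \eqref{grad} has curl $\LL\omega=0$, so \eqref{grad} and $\Phi(0)=0$ define a function $\Phi=\Phi_n$. With $\pi=\Phi-\frac12|u|^2$ we have a solution of \eqref{ns} in $Q_n$, and \eqref{id} holds there.

In the next three lemmas we omit the index $n$. Constants $C$ may depend on $\Lambda$ and $R_0$, but not on $n$ or $j$. We require $\Lambda\ge4c_0$ and introduce the normalized stream function
\[
\sigma:=\frac{4\psi}{\Lambda\delta^2}\qquad\text{on }T_0\cap Q_n .
\]
Lemma \ref{l3}, ii), gives
\begin{equation}\label{core}
\partial_y\psi=-u_1\ge\tfrac12\Lambda\delta,\qquad|u|\le2\Lambda\delta,\qquad|\sigma|\le3,\qquad\pm\sigma\ge1\ \text{ for }y=\pm\tfrac12\delta .
\end{equation}
Using \eqref{delta}, $0\le\Delta\psi\le1$ and $u\cdot\nabla\psi=0$ we deduce
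\begin{equation}\label{sigma}
|\nabla\sigma|\le\frac c\delta,\qquad|\Delta\sigma|\le\frac c{\delta^2},\qquad u\cdot\nabla\sigma=-2u_1\frac{\delta'}\delta\,\sigma .
\end{equation}

The first lemma says that the vorticity prescribed at $x=n$ survives its passage through the tube.

\begin{lemma}\label{l4}
If $\Lambda$ is a sufficiently large absolute constant, then for $R_0<x<n$
\[
\max_{|y|\le\delta(x)/2}\omega(x,y)\ge1-\frac2{\log r(x)}-e^{R_0-x}.
\]
\end{lemma}

\pf{Lemma \ref{l4}}
We work on the open set $D:=\{R_0<x<n,\ |y|<\delta/2,\ \sigma^2<1\}$. Put
\[
\kappa:=2\log\log r=\frac{2\delta^3}r,\qquad E:=\kappa(\sigma^2-1).
\]
On $D$ we have $\kappa\ge1$, $0\le\kappa'\le1/r$ and $|\kappa''|\le c/r^2$. Hence \eqref{sigma} gives
\[
\Delta E+|\nabla E|^2\le\frac{c_1\kappa}{\delta^2}\,(1+\kappa\sigma^2)
\]
with an absolute constant $c_1$. By \eqref{delta}, \eqref{core} and \eqref{sigma},
\[
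-u\cdot\nabla E=4\kappa u_1\frac{\delta'}\delta\sigma^2+u_1\kappa'(1-\sigma^2)
\le-\frac{2\Lambda\delta}{5r}\,\kappa\sigma^2=-\frac{\Lambda\kappa}{5\delta^2}\,\kappa\sigma^2 .
\]
We now fix $\Lambda:=\max\{4c_0,10c_1\}$. Since $e^s(1-s)\le1$ for all $s$, we arrive at
\[
\LL e^E\le\frac{c_1\kappa}{\delta^2}\,e^{-\kappa}\,e^{\kappa\sigma^2}(1-\kappa\sigma^2)\le\frac{c_1\kappa e^{-\kappa}}{\delta^2}=\frac{2c_1\delta}{r\log^2r}.
\]
On the other hand $r'\ge1/\sqrt2$ on $D$, so \eqref{core} yields
\[
\LL\frac1{\log r}\le\frac c{r^2\log^2r}-\frac{\Lambda\delta}{2\sqrt2\,r\log^2r}\le-\frac{2c_1\delta}{r\log^2r},\qquad\LL e^{R_0-x}=(1+u_1)e^{R_0-x}\le0 .
\]
Thus $W:=e^E+1/\log r+e^{R_0-x}$ satisfies $\LL W\le0$ on $D$. At a point of $\partial D$, either $\sigma^2=1$ or $x=R_0$, and then $W\ge1$; or $x=n$, and then $\omega=1$. Hence $1-\omega\le W$ on $D$. By \eqref{core} each cross section contains a point with $\sigma=0$, and there $e^E=(\log r)^{-2}$. \eop

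\begin{lemma}\label{l5}
On $\overline T\cap\{|x|\le n-1\}$ we have $|\nabla\Phi|\le C\delta$ and $|\Phi|\le C\delta^2$.
\end{lemma}

\pf{Lemma \ref{l5}}
By Lemma \ref{l3}, iii), the drift is at most $C\delta$ on the disk of radius $1/(4\delta)$ around a point of this set. As $0\le\omega\le1$, the interior gradient estimate gives $|\nabla\omega|\le C\delta$, and \eqref{grad} gives $|\nabla\Phi|\le C\delta$. In particular $\Phi$ oscillates by at most $C\delta^2$ on each cross section.

To compare different cross sections, take a smooth nondecreasing function $\vartheta$ with $\vartheta=0$ on $(-\infty,-\frac12]$ and $\vartheta=1$ on $[\frac12,\infty)$, and put $\Theta:=\vartheta(\sigma)$. By \eqref{core}, $\nabla\Theta$ vanishes near $y=\pm\delta/2$, and $\Theta_y\D y$ is a probability measure on each cross section of $T_0$. Consider the mean value
\[
F(x):=\int\Phi\,\Theta_y\D y ,
\]
where all integrals are over $|y|<\delta(x)/2$. By \eqref{grad},
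\[
F'=\int(\Phi_x\Theta_y-\Phi_y\Theta_x)\D y=\int(-\nabla\omega\cdot\nabla\Theta+\omega\,u\cdot\nabla\Theta)\D y ,
\]
that is,
\[
\frac{\rm d}{{\rm d}x}\Big[F+\int\omega\,\Theta_x\D y\Big]=\int\omega\,(\Delta\Theta+u\cdot\nabla\Theta)\D y .
\]
According to \eqref{sigma}, the integral in brackets is bounded by $C$, and the right-hand side is bounded by $C(\delta^{-1}+\delta|\delta'|)$. Since $\delta\ge|x|^{1/3}$ and $\delta$ increases with $|x|$, we get
\[
|F(x)-F(0)|\le C\big(1+|x|^{2/3}+\delta(x)^2\big)\le C\delta(x)^2 .
\]
Together with $\Phi(0)=0$ and the bound on cross sections this proves the lemma. \eop

The complement of the tube is covered by the closures of the regions
\[
S_j^\pm:=\{m_j<x<m_{j+1},\ \delta-1/\delta<\pm y<n\}.
\]
Each of them contains part of a slit, near which we have no useful bound for $u$.

\begin{lemma}\label{l6}
There is a number $t\in(0,1)$ such that for each $j$ and all sufficiently large $n$
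\[
\omega\le t\quad\text{on }\overline{S_j^\pm},\qquad\osc_{S_j^\pm}\Phi\le C .
\]
\end{lemma}

\pf{Lemma \ref{l6}}
All derivatives and integrals in this proof refer to the coordinates $(\xi,\eta)$ of a chart. Then
\begin{equation}\label{chart}
\Delta\omega-b\cdot\nabla\omega=0,\qquad0\le\Delta\Phi-b\cdot\nabla\Phi=\ell_j^2\omega^2\le\omega,\qquad|\nabla\Phi|\le|\nabla\omega|+\omega|b| .
\end{equation}
Write $S=S_j^\pm$. In the chart $(j,\pm)$ it lies in a strip $0<\xi<a$ with $|a-4|\le0.1$. Its \emph{base} on $\partial T$ lies in $|\eta+1|\le0.1$. Its \emph{sides} lie on the axes $\xi=0$ of the charts $(j,\pm)$ and $(j+1,\pm)$. Its \emph{top} lies on $|y|=n$, where $\omega=0$.

\step{Step 1: decay of $\omega$ along the axis of a chart.} Let $K\ge1$ and $s:=\xi^2+Ke^{-\eta}$. On $\{|\xi|\le1,\ \eta\ge\log K\}$ we have $\Delta s\le3$, $|\nabla s|\le3$ and $|\nabla s|^2\le4s$. By Lemma \ref{l3}, iv),
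\[
b\cdot\nabla s\ge2e^\eta\xi\sin\xi+K\cos\xi-3c_0\Lambda\ge\tfrac12K-3c_0\Lambda .
\]
For $K:=14+6c_0\Lambda$ it follows that $(\Delta-b\cdot\nabla)s^2\le0$. We have $s\ge1$ for $|\xi|=1$ and for $\eta=\log K$, and $\omega=0$ for $|y|=n$. Therefore
\begin{equation}\label{decay}
\omega\le(\xi^2+Ke^{-\eta})^2\qquad\text{for }|\xi|\le1,\ \eta\ge\log K,\ |y|\le n .
\end{equation}

\step{Step 2: the bound for $\omega$.} By \eqref{decay}, $\omega\le1/4$ on the axis for $\eta\ge\log2K$. On the fixed connected open set $Y\cap\{\eta<1+\log2K\}$ we have $|b|\le C$. Harnack's inequality for $1-\omega\ge0$ gives $t\in[\frac14,1)$, independent of $j$ and $n$, such that $\omega\le t$ on the base of $S$ and on the axis for $\eta\ge-2$. The same holds in the next chart. So $\omega\le t$ on $\partial S$, and hence on $\overline S$.

\step{Step 3: $\Phi$ on $\partial S$.} Let $\eta\ge1+\log K$. On the part in $Q_n$ of the disk of radius $e^{-\eta}$ around $(0,\eta)$ we have $|b|\le Ce^\eta$ and, by \eqref{decay}, $\omega\le Ce^{-2\eta}$. The gradient estimate gives $|\nabla\omega(0,\eta)|\le Ce^{-\eta}$. (If the disk meets $|y|=n$, we first extend $\omega$ by odd reflection.) For $-2\le\eta\le1+\log K$ the drift near the axis is bounded, and so is $\nabla\omega$. Thus \eqref{chart} yields
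\[
|\nabla\Phi(0,\eta)|\le Ce^{-\eta}\qquad\text{for }\eta\ge-2 ,
\]
and $\Phi$ oscillates by at most $C$ on each side of $S$. The same holds on the base, by Lemma \ref{l5} and \eqref{flat}.

On the top, \eqref{grad} reduces to $\partial_x\Phi=-\partial_y\omega$. This has a fixed sign, because $\omega\ge0$ in $Q_n$ and $\omega=0$ on the top. So $\Phi$ is monotone there and lies between its values at the two corners. Altogether
\begin{equation}\label{bdry}
\osc_{\partial S}\Phi\le C .
\end{equation}

\step{Step 4: an $L^2$-bound for $\omega$.} The Lipschitz function
\[
\zeta:=\min\big\{1,\ 2e^{\eta/2}\xi,\ 2e^{\eta/2}(a-\xi),\ (4\eta+3)_+\big\}
\]
vanishes on the base and on the sides of $S$. At a point of $S$ with $\zeta<1$, either $\eta<-1/2$ or the distance to a side is less than $\frac12e^{-\eta/2}$. At such points
\begin{equation}\label{edge}
\omega\le Ce^{-3\eta/2},\qquad|b|\le Ce^{3\eta/2},\qquad|\nabla\zeta|\le Ce^{\eta/2}.
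\end{equation}
This follows from \eqref{decay} and Lemma \ref{l3}, iv). Near the side $\xi=a$ they are applied in the chart $(j+1,\pm)$, whose vertical coordinate differs from $\eta$ by at most $1+|\eta|/50$.

We test the equation for $\omega$ with $\zeta^2\omega\in W^{1,2}_0(S)$. Since $\div b=0$, \eqref{edge} gives
\[
\int_S|\nabla(\zeta\omega)|^2=\int_S\omega^2\big(|\nabla\zeta|^2+\zeta\,b\cdot\nabla\zeta\big)\le C\int_Se^{-\eta}\le C .
\]
Poincar\'e's inequality in the strip, combined with \eqref{edge} on $\{\zeta<1\}$, shows that $\|\omega\|_{L^2(S)}\le C$.

\step{Step 5: $\Phi$ in $S$.} By \eqref{chart} and the maximum principle, $\Phi\le\max_{\partial S}\Phi$. The function $v:=\min_{\partial S}\Phi-\Phi$ satisfies $-\Delta v+b\cdot\nabla v\le\omega$ in $S$ and $v\le0$ on $\partial S$. Lemma \ref{a2} and Step 4 give $v\le C$. In view of \eqref{bdry} the proof is complete. \eop

We can now finish the

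\pf{Theorem \ref{t3}}
We have $0\le\omega_n\le1$, and by Lemma \ref{l3}, i), the $\psi_n$ are locally bounded in $C^1$. Interior estimates for $\Delta\psi_n=\omega_n$ and $\LL\omega_n=0$ bound all derivatives of $\psi_n$ and $\omega_n$ on compact sets. By \eqref{grad} and $\Phi_n(0)=0$ the same is true for $\Phi_n$. A subsequence converges in $C^\infty_{\rm loc}(\R^2)$ to a triple $(\psi,\omega,\Phi)$ which satisfies $\Delta\psi=\omega$ and \eqref{grad}. Hence $u=\nabla^\perp\psi$ and $\pi=\Phi-\frac12|u|^2$ solve \eqref{ns} on $\R^2$.

Lemma \ref{l4} gives $\sup\omega=1$, and Lemma \ref{l6} gives $\omega\le t$ outside $T$. So $\omega$ is not constant, and $0<\omega<1$ by the strong maximum principle. This is i). Lemma \ref{l5} and Lemma \ref{l6} show that $|\Phi(x,y)|\le C\delta(x)^2$ on the whole plane, which implies ii). Finally $\{\omega>t\}\subset T$, and $|u|\le C\delta(x)$ on $T$ by Lemma \ref{l3}, iii). This proves iii). \eop

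\appendix
\section*{Appendix. Two linear lemmas}
\setcounter{section}{1}
\setcounter{lemma}{0}
\setcounter{equation}{0}

The first lemma is Runge's pole-moving argument \cite{ru}, arranged so that the result depends linearly on the data.

\begin{lemma}\label{a1}
Let $\Gamma\subset\R^2$ be a closed half-line, let $\rho,\eps>0$, and let $g_0\ge0$ be locally bounded. Denote by $\mathcal G$ the set of measurable $g$ with $|g|\le g_0$ which vanish where $\dist(\cdot,\Gamma)>\rho/8$. There is a linear map $g\mapsto\varphi[g]\in C(\R^2)$ such that for $g\in\mathcal G$
\[
\Delta\varphi[g]=g\quad\text{on }\R^2,\qquad|\varphi[g]|\le\eps\quad\text{where }\dist(\cdot,\Gamma)\ge\rho ,
\]
and $\varphi[g]$ is locally bounded uniformly in $g\in\mathcal G$.
\end{lemma}

\noindent{\bf Proof.}
Identify $\R^2$ with $\mathbb C$. Let $a_1,a_2,\dots$ be the points of $\Gamma$ at distances $0,\rho/8,2\rho/8,\dots$ from its endpoint. Using a fixed measurable partition we write $g=\sum_kg_k$ with $g_k$ supported in $\overline{B_{\rho/4}(a_k)}$. Let $N_k:=\frac1{2\pi}\log|\cdot|*g_k$.

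Put $p_0=0$. We define inductively functions
\[
p_k(z)=\lambda_{k,0}\log|z-a_k|+\operatorname{Re}\sum_{m=1}^{M_k}\lambda_{k,m}(z-a_k)^{-m},
\]
where $M_k$ is independent of $g$ and the coefficients are linear in $g$ and bounded on $\mathcal G$. Given $p_{k-1}$, the function $N_k+p_{k-1}$ is harmonic for $|z-a_k|>\rho/4$ and has the form $\lambda_{k,0}\log|z-a_k|+o(1)$ at infinity. It therefore has an infinite expansion of the above type. On the circle $|z-a_k|=\rho/2$ it is bounded uniformly in $g\in\mathcal G$, so $|\lambda_{k,m}|\le C_k(\rho/2)^m$ for $m\ge1$. Hence we can truncate the expansion at an index $M_k$, independent of $g$, such that
\[
e_k:=N_k+p_{k-1}-p_k\quad\text{satisfies}\quad|e_k|\le2^{-k}\eps\quad\text{for }|z-a_k|\ge\rho .
\]

Let $\varphi[g]:=\lim_{k\to\infty}(N_1+\dots+N_k-p_k)$. Where $\dist(\cdot,\Gamma)\ge\rho$ this equals $\sum_ke_k$ and is bounded by $\eps$. If $B$ is any disk and $k$ is so large that $B$ misses $B_\rho(a_i)$ for all $i\ge k$, then
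\[
\varphi[g]=N_1+\dots+N_k-p_k+\sum_{i>k}e_i\qquad\text{on }B .
\]
Here $p_k$ and the uniformly convergent series are harmonic on $B$, and all terms are bounded uniformly in $g\in\mathcal G$. This gives the remaining assertions. \eop

The second lemma is an application of Stampacchia's truncation method \cite{st}. It is well known that such bounds do not depend on a solenoidal drift, see e.g.~\cite{bknr}.

\begin{lemma}\label{a2}
Let $S$ be a bounded Lipschitz domain contained in a strip of width $5$, let $b\in L^\infty(S,\R^2)$ with $\div b=0$, and let $f\in L^2(S)$. If $v\in C^1(\overline S)$ satisfies $-\Delta v+b\cdot\nabla v\le f$ in $S$ and $v\le0$ on $\partial S$, then $v\le c\|f\|_{L^2(S)}$ with an absolute constant $c$.
\end{lemma}

\noindent{\bf Proof.}
By homogeneity it suffices to show $v\le c$ when $\|f\|_2\le1$. For $k\ge0$ put $v_k:=(v-k)_+$ and $\mu(k):=|\{v>k\}|$. If we test with $v_k$, the drift term vanishes, and we get $\|\nabla v_k\|_2^2\le\|v_k\|_2$. Poincar\'e's inequality in the strip gives $\|v_0\|_2\le c$, hence $\mu(1)\le c$. By Sobolev's inequality
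\[
\|v_k\|_2\le c\|\nabla v_k\|_1\le c\,\mu(k)^{1/2}\|\nabla v_k\|_2 ,
\]
so $\|v_k\|_2\le c\,\mu(k)$. It follows that $\mu(h)\le c(h-k)^{-2}\mu(k)^2$ for $h>k$. Let $k_i:=1+d(1-2^{-i})$ with a sufficiently large absolute constant $d$. Induction gives $\mu(k_i)\le4^{-i}\mu(1)$, and therefore $v\le1+d$. \eop

\end{document}
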